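\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\claim}[1]{\begin{minipage}{0.82\textwidth}#1\end{minipage}}

\begin{document}
\title{Instability of interlacement percolation\\ under rough isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the existence of a phase transition for the vacant set of random interlacements is not invariant under rough isometries of bounded degree graphs. We exhibit a planar graph with critical value $u_*=2\log 2$, whose vacant set percolates at every level once some edges are added between vertices at distance two. An arbitrarily small increase of the weights, vanishing at infinity, has the same effect. Instability also occurs among unimodular random graphs. In the opposite direction, we prove that if a graph is roughly isometric to a tree, then a rough isometry changes $u_*$ by at most a constant factor.
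\end{abstract}

\section{Introduction}

Random interlacements were introduced by Sznitman \cite{sznitman} to describe the local picture left by a random walk on a large torus or cylinder. Teixeira \cite{teixeira} constructed them on every transient weighted graph. The interlacement $\mathcal I^u$ at level $u\geqslant0$ is the trace of a Poisson cloud of doubly infinite trajectories. Its complement $\mathcal V^u$, the vacant set, has the law determined by
\begin{equation}\label{eq:void}
\mathbb P[K\subset\mathcal V^u]=e^{-u\capa(K)},\quad\text{for all finite sets }K.
\end{equation}
The critical value for the percolation of this set is
\begin{equation}\label{eq:critical}
u_*=\sup\big\{u\geqslant0;\ \mathbb P[\mathcal V^u\text{ has an infinite cluster}]>0\big\},
\end{equation}
and one says that there is a phase transition when $0<u_*<\infty$.

A phase transition is known to occur on $\mathbb Z^d$, $d\geqslant3$, see \cite{sznitman,vladas}, on classes of graphs with polynomial growth and regular random walk behavior \cite{decoupling,dpr}, and on supercritical Bernoulli clusters \cite{cln}. The critical value is finite on non-amenable graphs of bounded degree \cite{teixeira}. It has been determined on regular trees \cite{teixeira} and on Galton--Watson trees \cite{tassy}.

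In this article we ask whether the existence of a phase transition depends only on the large scale geometry of the graph. Call a weighted graph \emph{controlled} if its degrees are bounded and its weights are bounded away from zero and infinity. Among controlled graphs, rough isometries preserve transience and non-amenability \cite{woess}, as well as the property $p_c<1$ of Bernoulli percolation, see \cite{lp}, Chapter~7. They also change capacities by at most a constant factor, and by \eqref{eq:void} the capacities determine the model. It is therefore natural to expect that they change $u_*$ by at most a constant factor. To our knowledge, this has been neither proved nor disproved, even for two comparable weight functions on one graph.

\medskip
We show that it is false. According to Theorem~\ref{th:main},
\begin{equation}\label{eq:s1}
\claim{there is a planar graph $\G$ of maximal degree four with $u_*=2\log2$, such that adding certain edges between vertices at distance two gives $u_*=\infty$.}
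\end{equation}
The perturbation can be made much weaker. On the same graph,
\begin{equation}\label{eq:s2}
\claim{for every $\varepsilon>0$ there are weights with values in $[1,1+\varepsilon]$, tending to one at infinity, for which $u_*=\infty$.}
\end{equation}
Hence no condition that is stable under bounded changes of the weights, such as an isoperimetric inequality, can be necessary and sufficient for a phase transition. Note also the direction of the change. Neither perturbation decreases any capacity, so no finite set becomes more likely to be vacant, and yet the non-percolative phase disappears.

Statistical homogeneity does not restore stability. In Theorem~\ref{th:unimod} we prove that
\begin{equation}\label{eq:s3}
\claim{there is a unimodular random graph of bounded degree with $0<u_*<\infty$, for which an invariant addition of edges as in \eqref{eq:s1}, or an invariant choice of weights in $[1,1+\varepsilon]$, gives $u_*=\infty$.}
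\end{equation}

In these examples each cycle is contained in a finite block consisting of three paths with common endpoints, and the blocks are arranged as a tree. Some departure from the geometry of a tree is necessary, since by Theorem~\ref{th:tree},
\begin{equation}\label{eq:s4}
\claim{if two controlled graphs are roughly isometric to the same transient tree of bounded degree, then their critical values agree up to a constant factor.}
\end{equation}

The closest earlier results that we know concern other properties. The Liouville property is not stable under rough isometries, by work of T.~Lyons \cite{tlyons} and Benjamini \cite{benjamini}. Neither is the one-endedness of the trees in the wired spanning forest, as shown by Hutchcroft \cite{hutchcroft}.

\medskip
Let us outline the proofs. Although the capacity of a set is stable, the intensity of the trajectories that visit \emph{both} of two distant points is not. It may decay exponentially, at a rate that depends on the weights. We build a block, called a diamond, that a vacant path can cross unless two given points are both occupied. These points have such small capacity that the most likely way to occupy both is with a single trajectory. We then place diamonds in series, in numbers matched to the exponential rate. The level $u$ only enters as a prefactor in the resulting Borel--Cantelli series, whose convergence is therefore decided by the weights alone.

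For \eqref{eq:s3} we arrange the diamonds along a canopy tree, a familiar device for unimodular counterexamples, see \cite{angel}. A path counting argument then controls the many new routes to infinity. The proof of \eqref{eq:s4} follows the first and second moment method of R.~Lyons \cite{rlyons}, with distance from the root replaced by capacity.

\medskip
Section~\ref{sec:model} recalls the model. Section~\ref{sec:diamond} contains the estimates on diamonds. In Section~\ref{sec:main} we prove \eqref{eq:s1} and \eqref{eq:s2}, in Section~\ref{sec:unimod} we prove \eqref{eq:s3}, and Section~\ref{sec:trees} deals with \eqref{eq:s4}.

The letters $c$ and $C$ stand for positive finite constants that may change from line to line. They are absolute, except in Section~\ref{sec:trees}, where they depend on the bounds for degrees and weights and on the constants of the rough isometry. Numbered constants keep their value.

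\section{The model and some notation}\label{sec:model}

Graphs are infinite, connected and locally finite. Each edge $\{x,y\}$ has a weight $a_{x,y}>0$, equal to one unless otherwise stated, and $\mu_x=\sum_y a_{x,y}$. We write $P_x$ for the law of the walk $(X_n)_{n\geqslant0}$ started at $x$ with transition probabilities $a_{x,y}/\mu_x$, and we assume that it is transient. For a finite set $K$, let $\widetilde H_K=\inf\{n\geqslant1;X_n\in K\}$ and
\[
\capa(K)=\sum_{x\in K}\mu_xP_x[\widetilde H_K=\infty].
\]
This is also the infimum of the energy $\sum_{\{x,y\}}a_{x,y}(f(x)-f(y))^2$ over finitely supported functions $f$ equal to one on $K$.

A \emph{trajectory} is a doubly infinite path, modulo time shift, that visits each vertex finitely often. Let $W_K$ be the set of trajectories that meet $K$. By \cite{teixeira}, Theorem~2.1, there is a unique $\sigma$-finite measure $\nu$ on trajectories with the following property. For finite $K$, if the elements of $W_K$ are parametrized so that they enter $K$ at time zero, then
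\begin{equation}\label{eq:nu}
\nu\big[W_K,\ (X_{-n})_{n\geqslant0}\in A,\ (X_n)_{n\geqslant0}\in B\big]
=\sum_{x\in K}\mu_xP_x[A,\widetilde H_K=\infty]\,P_x[B].
\end{equation}
In particular $\nu(W_K)=\capa(K)$. The set $\mathcal I^u$ is the union of the ranges of a Poisson process with intensity $u\nu$, and its vertices are called occupied. By the Harris--FKG inequality, see \cite{teixeira}, Theorem~3.1 and Corollary~3.2,
\begin{equation}\label{eq:base}
\claim{if the cluster of one given vertex in $\mathcal V^u$ is a.s.\ finite, then a.s.\ all clusters of $\mathcal V^u$ are finite.}
\end{equation}

We will use the series and parallel laws and Rayleigh's monotonicity principle, see \cite{lp}, Chapter~2. A \emph{wire} is a path with unit weights whose inner vertices have degree two. Since trajectories have infinite range,
\begin{equation}\label{eq:wire}
\text{a wire whose two ends are vacant is entirely vacant.}
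\end{equation}
If all the edges leaving a finite set $K$ begin wires, of lengths $r_1,\dots,r_k$, then $\capa(K)\leqslant\sum_j1/r_j$.

A \emph{branch} at $x$ is a component $A$ of the graph with $x$ removed. Its conductance is
\[
\kappa=\mu_xP_x[X_n\in A\text{ for all }n\geqslant1],
\]
which is the effective conductance from $x$ to infinity in $A\cup\{x\}$. Suppose that the edges at $x$ lead into one branch of conductance $\kappa$ and into wires of lengths $r_1,\dots,r_k$ outside this branch. Put $\pi=\kappa+\sum_j1/r_j$. Then $\capa(\{x\})\leqslant\pi$. Moreover, the first excursion from $x$ that either crosses a wire or stays in the branch forever
\begin{equation}\label{eq:step}
\text{crosses wire $j$ with probability }\frac1{r_j\pi},\quad\text{and stays in the branch with probability }\frac\kappa\pi.
\end{equation}
In the infinite binary tree, where every vertex has two children, the resistance from the root to infinity equals one.

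Finally, a map $\phi$ between the vertex sets of two graphs is a \emph{rough isometry} if, for some $k\geqslant1$, every vertex of the second graph is within distance $k$ of the image of $\phi$, and
\[
k^{-1}d(x,y)-k\leqslant d(\phi(x),\phi(y))\leqslant k\,d(x,y)+k,\quad\text{for all }x,y.
\]

\section{Diamonds}\label{sec:diamond}

Let $n\geqslant1$ and $m=4^n$. A \emph{diamond} $D$ of order $n$ has two \emph{poles} $s,t$ and further vertices $x_0,\dots,x_n$, connected by
\begin{itemize}
\item a wire of length $m$ from $x_{i-1}$ to $x_i$, for $1\leqslant i\leqslant n$,
\item four wires of length $m^2$, one from each pole to each of $x_0$ and $x_n$.
\end{itemize}
Diamonds will always appear inside a larger graph in the following way. The poles may have additional edges. Each $x_i$ carries one additional branch, disjoint from $D$, whose conductance we denote by $\kappa_i$. Nothing else is attached to $D$.

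Every path in $D$ from $s$ to $t$ uses $x_0$ or $x_n$. We therefore introduce the set of blocking trajectories
\[
B(D)=\big(W_{\{x_0\}}\cap W_{\{x_n\}}\big)\setminus W_{\{s,t\}}.
\]
These are confined to $D\setminus\{s,t\}$ and its $n+1$ branches. The next lemma shows that their intensity is exponentially sensitive to the conductances $\kappa_i$.

\begin{lemma}\label{lem:diamond}
Let $D$ be a diamond of order $n$.

a) If $\frac1{3m}\leqslant\kappa_i\leqslant\frac1{2m}$ for all $i$, then
\begin{equation}\label{eq:lower}
\nu(B(D))\geqslant\tfrac1{36}\,8^{-n}.
\end{equation}

b) If $\frac{1+\delta}{2m}\leqslant\kappa_i\leqslant\frac2m$ for all $i$, where $0<\delta\leqslant1$, then $\{x_0\}$ and $\{x_n\}$ have capacity at most $4/m$, and
\begin{equation}\label{eq:upper}
\nu(B(D))\leqslant C\,8^{-n}e^{-\delta n/5}.
\end{equation}
\end{lemma}

\begin{proof}
Watch the walk each time it completes the crossing of a wire of $D$, and regard it as killed when it disappears into a branch. By \eqref{eq:step}, from $x_i$ with $0<i<n$ this chain moves to each of $x_{i-1}$ and $x_{i+1}$ with probability $1/(2+m\kappa_i)$, and is killed otherwise. Functions of the chain are set to zero after killing.

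a) The two moves have probability at least $2/5$ each. The non-negative function $f(x_i)=2^i-2^{-i}$ satisfies $f(x_{i-1})+f(x_{i+1})=\frac52f(x_i)$, so it gives a bounded submartingale until the chain reaches $x_0$ or $x_n$. Thus
\[
P_{x_1}[\text{the walk hits }x_n\text{ before }x_0]\geqslant f(x_1)/f(x_n)\geqslant2^{-n}.
\]
At $x_0$ and $x_n$ the quantity $\pi$ in \eqref{eq:step} is at most $\frac1{2m}+\frac1m+\frac2{m^2}\leqslant\frac2m$. So the chain moves from $x_0$ to $x_1$ with probability at least $1/2$, and it is killed at $x_n$ with probability at least $1/6$. Apply \eqref{eq:nu} with $K=\{x_0\}$, requiring the past to stay in the branch at $x_0$. This gives
\[
\nu(B(D))\geqslant\kappa_0\cdot\tfrac12\cdot2^{-n}\cdot\tfrac16\geqslant\tfrac1{36}\,8^{-n}.
\]

b) Now $\pi\leqslant4/m$ at $x_0$ and $x_n$, which bounds the two capacities. Let $q=\frac12e^{-\delta/5}$. As $e^{\delta/5}\leqslant1+\delta/4$, we have
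\[
q+q^{-1}\leqslant\tfrac52+\tfrac\delta2\leqslant2+m\kappa_i .
\]
Hence $x_i\mapsto q^i$ and $x_i\mapsto q^{n-i}$ give supermartingales until the chain reaches $x_0$ or $x_n$. From $x_1$, the walk therefore hits $x_n$ before $x_0$ with probability at most $q^{n-1}$, and it hits $x_0$ before $x_n$ with probability at most $q$.

Let $p$ be the probability that the walk from $x_0$ hits $x_n$ before the poles. Such a walk has to pass through $x_1$, so $p\leqslant q^{n-1}+qp$, and $p\leqslant2q^{n-1}$. The same holds with $x_0$ and $x_n$ exchanged. Splitting $B(D)$ according to which of these two points is visited first, we obtain from \eqref{eq:nu} that
\[
\nu(B(D))\leqslant2\cdot\frac4m\cdot2q^{n-1},
\]
which implies \eqref{eq:upper}.
\end{proof}

\section{Instability of the phase transition}\label{sec:main}

A \emph{string} of order $n$ consists of $8^n$ diamonds of order $n$ in series, the pole $t$ of each being the pole $s$ of the next. Its two extreme poles are called its bottom and its top.

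To build $\G$, take one string of each order $n\geqslant1$ and identify the top of each with the bottom of the next. To every vertex $x_i$ of every diamond of order $n$, attach a wire of length $2\cdot4^n$, called a \emph{stem} of order $n$. Make the other end of each stem the root of a separate infinite binary tree. The graph $\G$ is planar and transient, and has maximal degree four.

We consider two perturbations, both of which only affect the stems.
\begin{equation}\label{eq:weights}
\claim{For $0<\varepsilon\leqslant1$, the weighted graph $\G_\varepsilon$ is obtained by giving weight $1+\varepsilon/\sqrt n$ to each edge of each stem of order $n$.}
\end{equation}
\begin{equation}\label{eq:chords}
\claim{The graph $\G'$ is obtained by adding, to each stem $x_i=v_0,v_1,\dots,v_{2m}$, the edges $\{v_{2j},v_{2j+2}\}$ for $1\leqslant j\leqslant m-1$.}
\end{equation}
There are finitely many stems of each order, so the weights of $\G_\varepsilon$ tend to one at infinity. The graph $\G'$ has unit weights and maximal degree four, and the identity map from $\G$ to $\G'$ changes distances by at most a factor of two.

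\begin{theorem}\label{th:main}
One has $u_*(\G)=2\log2$. On the other hand, $u_*(\G')=\infty$, and $u_*(\G_\varepsilon)=\infty$ for every $0<\varepsilon\leqslant1$.
\end{theorem}

\begin{proof}
We begin with $\G$ and fix $u>0$. In a diamond of order $n$ we have $\kappa_i=1/(2m+1)$, so \eqref{eq:lower} applies. The sets $B(D)$ are pairwise disjoint, and
\[
\sum_D\nu(B(D))\geqslant\sum_{n\geqslant1}8^n\cdot\tfrac1{36}\,8^{-n}=\infty .
\]
By the second Borel--Cantelli lemma, there are a.s.\ infinitely many diamonds in which both $x_0$ and $x_n$ are occupied. Consequently, every infinite self-avoiding vacant path eventually descends one of the binary trees.

On these trees we use the argument of \cite{teixeira}, Theorem~5.1. Fix a vertex $y$ in one of them. For a strict descendant $z$ of $y$, let $W^z$ be the set of trajectories that visit $z$ but not its parent. These sets are disjoint from each other and from $W_{\{y\}}$. The path from $y$ to $z$ is vacant exactly when the Poisson process avoids $W_{\{y\}}$ and the sets $W^{z'}$ for the other vertices $z'$ of this path. The subtree below $z$ has conductance one, and the walk from $z$ avoids the parent of $z$ with probability $1/2$. So $\nu(W^z)=1/2$, by \eqref{eq:nu}.

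Given that $y$ is vacant, its cluster among its descendants is thus a Galton--Watson tree with binomial offspring distribution of mean $2e^{-u/2}$. It is infinite with positive probability if and only if $u<2\log2$. This proves the first claim.

We turn to the perturbed graphs, and first check that Lemma~\ref{lem:diamond}~b) applies to all diamonds of large order $n$. In $\G_\varepsilon$, with $\theta=\varepsilon/\sqrt n$,
\[
\kappa_i=\Big(\frac{2m}{1+\theta}+1\Big)^{-1}\in\Big[\frac1{2m}\cdot\frac{1+\theta}{1+1/m},\ \frac1m\Big].
\]
In $\G'$ a stem has resistance $2+\frac23(m-1)$, so $1/m\leqslant\kappa_i\leqslant2/m$ for $n\geqslant2$. Since $m=4^n$, in both cases we may take $\delta=\varepsilon/(2\sqrt n)$ for large $n$, with $\varepsilon=1$ in the case of $\G'$.

Fix any $u>0$. Call a diamond \emph{open} if its poles and at least one of $x_0,x_n$ are vacant. By \eqref{eq:wire}, the poles of an open diamond are joined by a vacant path. If $D$ is not open, then one of three things happens: a pole is occupied, some trajectory belongs to $B(D)$, or two distinct trajectories visit $x_0$ and $x_n$ respectively. The poles have capacity at most $C16^{-n}$. Hence, for large $n$,
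\begin{equation}\label{eq:open}
\begin{split}
\mathbb P[D\text{ is not open}]
&\leqslant u\capa(\{s,t\})+u\,\nu(B(D))+u^2\capa(\{x_0\})\capa(\{x_n\})\\
&\leqslant C(u+u^2)\big(16^{-n}+8^{-n}e^{-\varepsilon\sqrt n/10}\big).
\end{split}
\end{equation}
There are $8^n$ diamonds of order $n$, so these probabilities have a finite sum. Almost surely all but finitely many diamonds are open, and $\mathcal V^u$ has an infinite cluster.
\end{proof}

\begin{remark}
For every finite set $K$, the variational formula gives
\[
\capa_{\G}(K)\leqslant\capa_{\G_\varepsilon}(K)\leqslant(1+\varepsilon)\capa_{\G}(K).
\]
Thus knowing all capacities up to a factor $1+\varepsilon$ is not enough to decide whether $u_*$ is finite. Moreover, no matter how large $u$ is, the vacant set of $\G_\varepsilon$ at level $u$ is not stochastically dominated by that of $\G$ at any positive level. Indeed, the first a.s.\ has a cluster containing infinitely many poles, and the second a.s.\ does not. \hfill$\square$
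\end{remark}

\section{Unimodular graphs}\label{sec:unimod}

A random rooted weighted graph $(G,o)$ is unimodular if it satisfies the mass transport principle. By \cite{aldous}, Proposition~2.2, this is equivalent to the identity
\begin{equation}\label{eq:involution}
E\Big[\sum_{y\sim o}F(G,o,y)\Big]=E\Big[\sum_{y\sim o}F(G,y,o)\Big]
\end{equation}
for all measurable $F\geqslant0$ that are invariant under isomorphisms, the sums being over the neighbors of $o$. Our example is a deterministic graph $\U$ with a random root. It is assembled from two kinds of pieces.

The first piece is the \emph{skeleton} $S$. A \emph{fork} is a finite binary tree of depth eight. In $S$, the bottom of each string of order $n+1$ is the root of a fork, whose $256$ leaves are the tops of distinct strings of order $n$. The top of every string is such a leaf. This defines a connected graph in which, above any string, there is exactly one string of each higher order.

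For the second piece, let $F_n$ be a connected simple $3$-regular graph with girth at least $n$ and at most $C2^n$ vertices. Such graphs exist by \cite{erdos}. Mark one vertex of $F_n$, and let $T_n$ be the universal cover of $F_n$, in which we mark all lifts of that vertex. Then $T_n$ is a $3$-regular tree, and
\begin{equation}\label{eq:separated}
\text{distinct marked vertices of $T_n$ are at distance at least }n.
\end{equation}

The \emph{position} of a vertex in a string means its place in that string, together with the order of the string. Start with one copy of $S$. Join each vertex $x_i$ of each diamond of order $n$, by a stem of order $n$, to a marked vertex in a new copy of $T_n$. Join each remaining marked vertex of this copy, by a stem of order $n$, to a vertex in the same position in a new copy of $S$. Repeat these steps indefinitely, so that every $x_i$ and every marked vertex carries exactly one stem, and call the result $\U$.

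The graph $\U$ has maximal degree four, and each of its cycles lies in a diamond. We define $\U_\varepsilon$ and $\U'$ by modifying the stems as in \eqref{eq:weights} and \eqref{eq:chords}.

\begin{theorem}\label{th:unimod}
There is a random root for which $\U$, $\U'$ and all $\U_\varepsilon$ are unimodular. One has $0<u_*(\U)<\infty$, whereas $u_*(\U')=\infty$, and $u_*(\U_\varepsilon)=\infty$ for every $0<\varepsilon\leqslant1$.
\end{theorem}

\begin{proof}
We first choose the root. Assign types to the vertices as follows.
\begin{itemize}
\item For a vertex in a string, the type is its position.
\item For an inner vertex of a stem, or a vertex in a copy of $T_n$, the type consists of the position of the corresponding $x_i$, together with its place in the stem or its image in $F_n$.
\item For an inner vertex of a fork, the type consists of the order $n$ of the strings below the fork and its height $j\in\{1,\dots,7\}$ above the leaves.
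\end{itemize}
Give mass $w=256^{-n}$ to each type of the first two kinds associated with order $n$, and mass $w=2^{-j}256^{-n}$ to the types of the third kind. At most $C128^n$ types are associated with order $n$, so the total mass is finite. Choose the type of the root with probability proportional to its mass.

The type preserving automorphisms of $S$ and the deck transformations of $T_n$ extend to $\U$. Hence two vertices of the same type are related by a type preserving automorphism, and so are two oriented edges with the same pair of types. Let $N(\alpha,\beta)$ be the number of neighbors of type $\beta$ of a vertex of type $\alpha$. For adjacent types $N(\alpha,\beta)=1$, except from parent to child in a fork, where $N(\alpha,\beta)=2$. In all cases
\[
w(\alpha)N(\alpha,\beta)=w(\beta)N(\beta,\alpha),
\]
which yields \eqref{eq:involution}. The same argument applies to $\U_\varepsilon$ and $\U'$, because the perturbations depend only on types.

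\smallskip
The resistance to infinity beyond a stem now lies in $(0,1]$ instead of being equal to one. The hypotheses of Lemma~\ref{lem:diamond} are therefore satisfied as before: part a) applies in $\U$, and part b) applies for large $n$ in $\U_\varepsilon$ and $\U'$, with the same $\delta$. A fork whose leaves are tops of strings of order $n$ has capacity at most $C16^{-n}$, so \eqref{eq:open} also remains valid. Follow the strings and forks upwards from any string, within one copy of $S$. In the perturbed graphs, a.s.\ all but finitely many of these forks are vacant and all but finitely many of these diamonds are open. This proves $u_*(\U')=u_*(\U_\varepsilon)=\infty$.

To see that $u_*(\U)>0$, root a copy of $T_n$ at some vertex and repeat the argument with the sets $W^z$ from the proof of Theorem~\ref{th:main}. These sets are still disjoint, since no cycle of $\U$ contains an edge of this copy. As $\nu(W^z)\leqslant\mu_z\leqslant4$, there is percolation when $2e^{-4u}>1$.

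\smallskip
It remains to prove that $u_*(\U)<\infty$. Call \emph{nodes} the poles, the vertices $x_i$, and the vertices in the copies of the trees $T_n$. Fix the bottom $v$ of a string of order one. All self-avoiding paths from $v$ to a node $y$ use the same edges outside diamonds, and they enter and leave each diamond at the same vertices. We call these common data the \emph{route} to $y$. Let $\ell(y)$ be the number of vertices of the route that lie in copies of the trees $T_n$, plus $8^{-n}$ for each diamond of order $n$ that the route crosses from pole to pole. We claim that
\begin{equation}\label{eq:route}
\mathbb P[v\text{ is connected to }y\text{ in }\mathcal V^u]\leqslant e^{-u\ell(y)/36}.
\end{equation}
Indeed, at each tree vertex $z$ of the route, one of the three tree edges is unused. It leads into a branch of conductance $\kappa\geqslant1/2$. By \eqref{eq:nu}, the trajectories that visit $z$ once and otherwise stay in this branch have measure $\kappa^2/\mu_z\geqslant1/16$. For each crossed diamond $D$ we have the set $B(D)$, which satisfies \eqref{eq:lower}. All these sets of trajectories are confined to disjoint regions, and any trajectory in one of them prevents the connection. This gives \eqref{eq:route}.

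Next we count routes. A route alternates between copies of $S$ and trees. Let $n_j$ be the order of the string at which it enters its $j$-th copy of $S$, with $n_1=1$. Let $k_j\geqslant n_j$ be the least $k$ such that the part of the route in this copy lies at or below the top of a single string of order $k$. Let $r_j\geqslant1$ be the number of vertices that the route uses in its $j$-th tree.

In the $j$-th copy of $S$, the route crosses a whole string of each order strictly between $n_j$ and $k_j$, and each such string contributes one to $\ell(y)$. Therefore
\[
\ell(y)\geqslant\sum_jr_j+\sum_j(k_j-n_j-1).
\]
By \eqref{eq:separated}, $r_{j-1}\geqslant n_j+1$ for $j\geqslant2$. It follows that $\sum_jk_j\leqslant\ell(y)+2$, and clearly $\sum_jr_j\leqslant\ell(y)$.

Given the entrance point and $k_j$, there are at most $C256^{k_j}$ choices for the last node of the route in the $j$-th copy of $S$. Given the entrance point and $r_j$, there are at most $3^{r_j}$ choices in the $j$-th tree. Moreover, there are at most $2^k$ sequences of positive integers with sum at most $k$. We conclude that
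\[
\big|\{y\text{ a node};\ \ell(y)\leqslant r\}\big|\leqslant C^{r+1},\quad\text{for all }r\geqslant0.
\]
Together with \eqref{eq:route}, this shows that for large $u$ the expected number of nodes in the vacant cluster of $v$ is finite. This cluster is then a.s.\ finite, and \eqref{eq:base} completes the proof.
\end{proof}

\section{Graphs roughly isometric to trees}\label{sec:trees}

Let $T$ be a transient controlled tree with root $o$. We write $[z,z']$ for the path between two of its vertices, and put $\Lambda(z)=\capa_T([o,z])$. A \emph{cutset} is a finite set of vertices that meets every ray from $o$. Define
\begin{equation}\label{eq:b}
b(T)=\inf\Big\{s\geqslant0;\ \inf_{\Pi\text{ cutset}}\sum_{z\in\Pi}e^{-s\Lambda(z)}=0\Big\}\in[0,\infty].
\end{equation}
The following theorem implies \eqref{eq:s4}. For a tree, the vacant cluster of the root is an independent percolation cluster by \cite{teixeira}, Theorem~5.1, so the methods of \cite{rlyons} apply directly. This exact description is not available on a graph that is only roughly isometric to a tree, but the two moment estimates survive.

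\begin{theorem}\label{th:tree}
If $G$ is a controlled graph roughly isometric to $T$, then
\[
c\,b(T)\leqslant u_*(G)\leqslant C\,b(T).
\]
\end{theorem}

\begin{proof}
Let $\phi$ be a rough isometry from $T$ to $G$. For $z\neq o$, let $\gamma_z$ be a shortest path from $\phi(z)$ to the image of the parent of $z$, and let $\gamma_o=\{\phi(o)\}$. The set $K_z=\bigcup_{y\in[o,z]}\gamma_y$ is connected and contains $\phi(o)$ and $\phi(z)$.

Choose $R_0$ so that every $\gamma_z$ has length at most $R_0$ and every vertex of $G$ is within distance $R_0$ of the image of $\phi$. Let $B_y$ be the ball of radius $R$ around $\phi(y)$. For a large enough constant $R\geqslant R_0$,
\begin{equation}\label{eq:bottleneck}
\claim{if $y\in[z,z']$, then every path in $G$ that starts within distance $R_0$ of $\phi(z)$ and ends within distance $R_0$ of $\phi(z')$ meets $B_y$.}
\end{equation}
To see this, assign to each vertex of the path a vertex of $T$ whose image is within distance $R_0$ of it. After adding $z$ and $z'$ at the two ends, we obtain a sequence in $T$ with bounded jumps. Since $T$ is a tree, this sequence passes within bounded distance of $y$.

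Between controlled graphs, composition with a rough isometry multiplies the energy of a function by at most a constant, see \cite{woess}, Section~3. The same is true of replacing a function by its maximum over balls of a fixed radius. Applying this to $\phi$ and to a rough inverse of $\phi$, we get
\begin{equation}\label{eq:compare}
c\Lambda(z)\leqslant\capa_G(K_z)\leqslant\capa_G(K_z\cup B_z)\leqslant c_1\Lambda(z).
\end{equation}

We start with the upper bound. Let $E_z$ be the event that none of the balls $B_y$, $y\in[o,z]$, is contained in $\mathcal I^u$. A trajectory that meets $K_z$ enters it at a point of one of these balls. As $G$ is controlled, a walk started there visits every vertex of that ball with probability at least $c$. By \eqref{eq:nu} and \eqref{eq:compare},
\[
\mathbb P[E_z]\leqslant e^{-c_2u\Lambda(z)}.
\]
Let $\Pi$ be a cutset. All but finitely many vertices of $T$ descend from a vertex of $\Pi$. So, by \eqref{eq:bottleneck}, if the vacant cluster of $\phi(o)$ is infinite, then $E_z$ occurs for some $z\in\Pi$. The probability of this is at most $\sum_{z\in\Pi}e^{-c_2u\Lambda(z)}$, which can be made arbitrarily small when $c_2u>b(T)$. With \eqref{eq:base} we obtain $u_*(G)\leqslant b(T)/c_2$.

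For the lower bound, let $0<s<b(T)$. By the max-flow min-cut theorem, see \cite{lp}, Theorem~3.1, there are a random ray $\xi$ from $o$ and a finite number $M$ such that
\begin{equation}\label{eq:flow}
\rho(z):=P[z\in\xi]\leqslant Me^{-s\Lambda(z)},\quad\text{for all }z\in T.
\end{equation}
By \eqref{eq:void}, the variables
\[
Z_n=\sum_{d(o,z)=n}\rho(z)\,e^{u\capa_G(K_z)}\,1_{\{K_z\subset\mathcal V^u\}}
\]
have mean one, and
\[
\mathbb E[Z_n^2]=\sum_{z,z'}\rho(z)\rho(z')\exp\big\{u\,\nu(W_{K_z}\cap W_{K_{z'}})\big\},
\]
where $z$ and $z'$ range over the vertices at distance $n$ from $o$.

Let $y$ be the last common vertex of $[o,z]$ and $[o,z']$. By \eqref{eq:bottleneck}, a trajectory that meets both $K_z$ and $K_{z'}$ also meets $K_y\cup B_y$. Hence, by \eqref{eq:compare},
\[
\mathbb E[Z_n^2]\leqslant E\big[e^{c_1u\Lambda(Y_n)}\big],
\]
where $Y_n$ is the last common vertex, up to depth $n$, of $\xi$ and an independent copy $\xi'$. If $\Lambda(Y_n)>r$, then $\xi'$ contains the first vertex of $\xi$ at which $\Lambda$ exceeds $r$. So \eqref{eq:flow} gives $P[\Lambda(Y_n)>r]\leqslant Me^{-sr}$.

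When $c_1u<s$, the second moments are thus bounded in $n$, and $\mathbb P[Z_n>0]\geqslant1/\mathbb E[Z_n^2]$ stays bounded away from zero. On $\{Z_n>0\}$, the vacant cluster of $\phi(o)$ reaches distance at least $cn-C$. It is therefore infinite with positive probability. Letting $s$ increase to $b(T)$, we conclude that $u_*(G)\geqslant b(T)/c_1$.
\end{proof}

\begin{remark}
The graphs of Sections~\ref{sec:main} and~\ref{sec:unimod} contain vertices of arbitrarily small capacity, and this is essential in \eqref{eq:open}. They are therefore neither transitive nor uniformly transient, and our counterexamples say nothing about these two narrower classes. \hfill$\square$
\end{remark}

\end{document}
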